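\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\E}{\mathbb E}
\newcommand{\ls}{\lambda^\star}
\newcommand{\am}{\alpha_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Bern}{\mathrm{Bernoulli}}

\title{Optimally Robust Resource Allocation via Adaptive Promises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation, without money, of one item in each of $T$ rounds among $n$ agents with fair shares $\alpha_1,\dots,\alpha_n$ and i.i.d.\ private values. The goal is to let every agent secure a large fraction of her ideal utility however the others behave. No mechanism can offer everyone more than the fraction $\ls=1-\prod_j(1-\alpha_j)>1-1/e$. Competitive subsidies achieve $0.625-o(1)$. Later work reaches $1-1/e$, but loses an amount of total utility that grows with $T$: about $\sqrt T$ in general, and $\log T$ for regular value distributions.

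We give a deterministic mechanism with binary bids that attains $\ls$, for all shares and all distributions, with a loss that does not grow with $T$. Bidding in the top $\alpha_i$-quantile is $\big(\ls-O(\frac{n}{(1-\am)T})\big)$-robust. We also prove impossibility results for arbitrary mechanisms. They show that the best robustness factor is $\ls-\Theta(1/T)$ for every fixed share vector, and $1-(1-1/n)^n-\Theta(n/T)$ for equal shares. Over all share vectors, the largest gap to $\ls$ is $\Theta((n/T)^{2/3})$. Finally, the robust strategies can be made an approximate equilibrium at a cost of only $2/T^2$ in robustness.
\end{abstract}

\section{Introduction}

Suppose several research groups share an instrument that serves one of them per night. Each group knows how much tonight matters to it. The operator does not know this, and cannot charge money to find out. A group would like a simple policy that gets it most of the nights it cares about, even if all the other groups conspire against it.

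The usual model has $n$ agents, $T$ rounds and independent private values. Agent $i$ is entitled to a share $\alpha_i$ of the rounds, and her \emph{ideal utility} is the value of her best $\alpha_i$-fraction of them. A strategy is $\lambda$-robust if it earns a $\lambda$-fraction of this benchmark against any behavior of the others. Gorokh, Banerjee and Iyer \cite{GBI21} obtained $\lambda=1/2$. This was raised to $2-\sqrt2$ in \cite{LHF25}, and to $5/8-O(\sqrt{\log T/T})$ by Lin, Fikioris, Banerjee and Tardos \cite{LFBT26}. In the other direction, if values are $\Bern(\alpha_i)$, then with probability
\[
q=\prod_{j}(1-\alpha_j)<1/e
\]
nobody wants the item. Hence no factor above $\ls=1-q$ can be promised to all agents \cite{LBFT26}.

Recent work \cite{Cso25,Cso26,LOF26} reaches $\ls$ for equal shares as $T\to\infty$. In each of these results, the bound on an agent's shortfall from $\ls$ times her total ideal utility grows with the horizon. We ask whether such growth is necessary, and more generally what the best robustness factor is at a finite horizon.

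\subsection{Our Results}

Let $\Lambda(\alpha,T)$ be the best robustness factor that a mechanism can offer to all agents, for all value distributions. Let $\am=\max_i\alpha_i$.

Our main result (Theorem~\ref{thm:main}) is a mechanism in which bidding in the top $\alpha_i$-quantile is $(\ls-O(n/(qT)))$-robust, with an absolute implied constant. Here $q$ is within a factor $4$ of $1-\am$. The guarantee holds for arbitrary real shares and any distribution with a finite mean. With equal shares and values in $[0,1]$, each agent's loss over the \emph{whole horizon} is at most an absolute constant.

In Sections~\ref{sec:upper} and~\ref{sec:dominant} we bound what any mechanism can do, and handle the case where one agent holds almost the entire share. For $T\ge n\ge2$, we obtain three tight statements:
\begin{align*}
\ls-\Lambda(\alpha,T)&=\Theta_\alpha(1/T) &&\text{for every fixed share vector $\alpha$,}\\
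\ls-\Lambda(\alpha,T)&=\Theta(n/T) &&\text{for equal shares,}\\
\sup_\alpha\big(\ls-\Lambda(\alpha,T)\big)&=\Theta\big((n/T)^{2/3}\big).
\end{align*}
The constants in the last two lines are absolute. In Section~\ref{sec:eq} we make the robust strategies an approximate equilibrium while keeping these rates. For fixed shares the equilibrium error is $O(\sqrt{\log T/T})$. We show that this is optimal for these strategies up to the factor $\sqrt{\log T}$.

The mechanism records how many wins it still owes each agent. A fixed allocation rule would let these promises drift by about $\sqrt T$. We instead give priority to agents who have fallen behind. Reordering the bidders wastes no item, so this correction is free as long as the promises remain deliverable. A potential function shows that they do, up to a bounded error, along \emph{every} sequence of bids.

Our constants are large and we have not optimized them. We also do not determine the order of the gap at every individual pair $(\alpha,T)$ when the shares are very uneven.

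\subsection{Related work}

Repeated allocation without payments goes back to \cite{GCR09} and to the linking of decisions in \cite{JS07}. For ideal utility, \cite{LBFT26} gives $1/2$-robust strategies that form an equilibrium with factor $\ls$. The equilibrium of \cite{LFBT26} has robustness $5/(3e)$ and factor at least $1-1/e$.

The closest results build on guaranteed utilities \cite{Saf18,CLRT24}. Cs\'oka \cite{Cso25} guarantees a distribution-dependent ``fair floor,'' with a loss of $\widetilde O(\sqrt T)$ in total utility. In \cite{Cso26} he attains the same floor in a repeated first-price auction. There the loss is $O_{\mathcal F}(\sqrt T)$ for a bounded distribution $\mathcal F$, and $O_{\mathcal F}(\log T)$ under a regularity assumption. In the worst case the floor is a $1-(1-\alpha_i)^{1/\alpha_i}$ fraction of ideal utility. For the smallest agent this is below $\ls$ unless the shares are equal, although on particular distributions the floor can exceed our guarantee. Lin, Onyeze, Fikioris, Banerjee and Tardos \cite{LOF26} obtain the optimal factor for equal shares, in a more general queueing model, with loss $\widetilde O(\sqrt{nT})$. For unequal shares, it is natural to reach $\ls-o(1)$ by applying \cite{CLRT24} to the allocation rule of \cite{LBFT26}. We therefore do not claim the limiting value as new. Our contribution is the bounded loss and the matching impossibility results.

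Several of our tools come from earlier work. Charging agents one at a time for their expected externality is the idea of \cite{Saf18,CLRT24}. Promised utilities are the state variable in \cite{BGS19,BJ24}. Blanchard and Jaillet \cite{BJ24} obtain rates between $1/\sqrt T$ and $1/T$ with them, for Bayesian incentive compatibility under known distributions rather than for robustness. Favoring agents who are behind is the principle of dynamic max-min fairness \cite{FBT25}. Taking weights from the gradient of a potential is in the spirit of Blackwell approachability \cite{Bla56}.

\section{Preliminaries}

There are $n\ge2$ agents with shares $\alpha_i>0$, $\sum_i\alpha_i=1$. In round $t\in[T]$, agent $i$ privately learns a value $V_i[t]\ge0$ drawn from a distribution $\mathcal F_i$ with finite mean, independently across agents and rounds. The agents simultaneously send messages, and the principal gives the item to at most one of them. We write $W_i[t]$ for the indicator that $i$ wins, and $U_i[t]=V_i[t]W_i[t]$.

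\begin{definition}[Ideal utility \cite{GBI21}]
The ideal utility $v_i^*$ is the maximum of $\E[V\rho(V)]$ over measurable $\rho:[0,\infty)\to[0,1]$ with $\E[\rho(V)]\le\alpha_i$, where $V\sim\mathcal F_i$.
\end{definition}

\begin{definition}[$\lambda$-robust]
A strategy of agent $i$ is $\lambda$-robust if $\frac1T\sum_t\E[U_i[t]]\ge\lambda v_i^*$ against every joint strategy of the others. The others may know the entire past, but not $i$'s current or future values and coins.
\end{definition}

Thus $\Lambda(\alpha,T)$ is the supremum of those $\lambda$ for which a mechanism, depending only on $\alpha$ and $T$, gives every agent a $\lambda$-robust strategy for all distributions.

In a \emph{bidding mechanism}, messages are bids $r_i[t]\in\{0,1\}$ and only a bidder can win. We then have $W_i[t]=A_i[t]r_i[t]$, where $A_i[t]$ indicates that $i$ would win if she bid, given the past, the other bids and the principal's coins.

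\begin{definition}[$\alpha_i$-aggressive strategy \cite{FBT25}]
Agent $i$ bids in each round with probability $\rho(V_i[t])$, where $\rho$ attains $v_i^*$ and $\E[\rho(V)]=\alpha_i$.
\end{definition}

Under this strategy, $(V_i[t],r_i[t])$ is independent of $A_i[t]$. Therefore
\begin{equation}\label{eq:wins}
\E[U_i[t]]=v_i^*\,\E[A_i[t]]=\frac{v_i^*}{\alpha_i}\E[W_i[t]],
\end{equation}
and $\lambda$-robustness amounts to winning $\lambda\alpha_iT$ rounds in expectation.

\begin{definition}[Approximate equilibrium]
A strategy profile is an $\epsilon$-equilibrium if no unilateral deviation raises an agent's expected per-round utility by more than $\epsilon$.
\end{definition}

For $w\in\mathbb R^n$ we write $\av w=\sum_i\alpha_iw_i$. We will use
\begin{equation}\label{eq:q}
(1-\am)/4\le q\le1-\am .
\end{equation}
For the lower bound, if $\am\le1/2$, use $1-\alpha_j\ge4^{-\alpha_j}$. Otherwise use $q\ge(1-\am)\am$.

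\section{$(\ls-O(1/T))$-robustness}\label{sec:main}

The mechanism maintains a \emph{promise} $u_i$, the number of wins still owed to agent $i$. It also maintains a \emph{clock} $s$, its estimate of the number of rounds needed to pay off all promises. In this section and Appendix~\ref{app:main} we write $\lambda=\ls$ and set
\[
\kappa=2^{-6}q,\qquad \eta=2^{-15}q,\qquad \lambda_\pm=\lambda\pm\kappa,\qquad
\theta=1+\frac{q}{8\lambda},\qquad h=\theta\lambda_+ .
\]
Since $q<1/e$, we have $\theta<1.08$ and $1-q\le h\le1-3q/4$.

We try to keep $u_i$ between $\lambda_-\alpha_is$ and $\lambda_+\alpha_is$. The distances to these two limits are
\[
d_i=u_i-\lambda_-\alpha_is,\qquad z_i=\lambda_+\alpha_is-u_i .
\]
The lower limit is soft, while the upper limit is hard: a state $(u,s)$ is \emph{admissible} if all $z_i>0$. The corresponding penalties are
\begin{align*}
L(d)&=\tfrac1\eta\ln(1+e^{\eta d}), & x(d)&:=1-L'(d)=\frac1{1+e^{\eta d}},\\
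H(z)&=\tfrac2\eta\big(1-\sqrt{1-e^{-\eta z}}\big), & y(z)&:=-H'(z)=\frac{e^{-\eta z}}{\sqrt{1-e^{-\eta z}}}.
\end{align*}
The potential of an admissible state is $\Phi(u,s)=\sum_i\psi_i(u_i,s)+R(s)$, where
\[
\psi_i(u_i,s)=\lambda_-\alpha_is+L(d_i)+H(z_i),\qquad
R(s)=\frac{2q}{\eta\kappa}\sum_i\big(1-e^{-\eta\kappa\alpha_is}\big).
\]

\begin{mechanism}[Adaptive Promise Mechanism]\label{mech:main}
Start with $u_i=\lambda\alpha_iT$ and $s=T$. In each round, collect the bids. If $s\le0$, give the item to the bidder of lowest index and leave the state unchanged. Otherwise the round is \emph{active} and proceeds as follows.
\begin{enumerate}
\item Raise $s$ to the least $\tilde s\ge s$ with $\partial_s\Phi(u,\tilde s)\ge0$. Call agent $i$ \emph{urgent} if now $1+y(z_i)>6/q$, and \emph{regular} otherwise.
\item Visit the urgent agents in order of index. A visited non-bidder $i$ is charged $c_i=\alpha_i(1-q/4)$. The first bidder wins and is charged $q/4$; in that case skip to Step 4.
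\item For each regular agent define
\begin{gather*}
X_i=x(d_i-1),\qquad Y_i=\frac{H(z_i-h\alpha_i)-H(z_i)}{h\alpha_i},\qquad w_i=1-X_i+(1-\kappa)Y_i,\\
g_i(c)=\psi_i(u_i,s-\theta)-\psi_i(u_i-c,s-\theta).
\end{gather*}
List the regular agents as $i_1,\dots,i_\ell$ by nonincreasing weight $w_i$, breaking ties by index. Set prices
\[
P_{\ell+1}=0,\qquad P_k=\alpha_{i_k}w_{i_k}+(1-\alpha_{i_k})P_{k+1},
\]
and visit the agents in this order. If $i_k$ did not bid, charge her $g_{i_k}^{-1}(P_k-P_{k+1})$. If she bid, give her the item, charge her $g_{i_k}^{-1}(P_k)$, and stop visiting. Whether or not anyone won, set $s\gets s-\theta$.
\item Set $u_i\gets u_i-c_i$, where $c_i$ is the charge of agent $i$, and $c_i=0$ if she was not visited.
\end{enumerate}
\end{mechanism}

The main theorem follows. Its full proof, including the fact that every step above is well defined, is in Appendix~\ref{app:main}.

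\begin{theorem}\label{thm:main}
For all shares, horizons and value distributions, the $\alpha_i$-aggressive strategy in Mechanism~\ref{mech:main} is $\big(\ls-2^{23}\frac{n}{qT}\big)$-robust.
\end{theorem}

\begin{proof}[Proof Sketch]
The charges have two properties. First, a visited agent who bids with probability $\alpha_i$ is charged at most $\alpha_i$ in expectation, and $\alpha_i$ is her probability of winning. So her expected number of wins is at least the expected decrease in her promise. Second, $\Phi$ drops by at least $\lambda$ in each active round, whatever the bids are. Since $\Phi$ starts at $\lambda T+O(n/q)$, the final clock is $O(n/q)$. Admissibility then bounds the unpaid promise by $\alpha_i\cdot O(n/q)$.

Both properties are easiest to see when every promise is far from both limits, so that $w_i\approx1$ and $g_i(c)\approx c$. The expected charge of $i_k$ is then $P_k-(1-\alpha_{i_k})P_{k+1}\approx\alpha_{i_k}$. The charges telescope to $P_1\approx\lambda$, whoever wins.

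In general, the charges lower the potential by exactly $P_1$, which is the expected largest weight of a bidder under aggressive play. When the weights differ, $P_1$ exceeds $\lambda\av w$ by an amount proportional to their spread. This surplus pays for the curvature of the penalties and for the narrowing of the interval between the limits. What remains is an error of order $q\sum_i\alpha_ie^{-\eta\kappa\alpha_is}$ per round. Its integral over $s$ is bounded independently of $T$, and $R$ accounts for it. Finally, an urgent agent is never pushed over her upper limit, because the clock stops whenever another urgent agent takes the item.
\end{proof}

\section{Upper Bound on the Robustness under an Arbitrary Mechanism}\label{sec:upper}

The bound $\Lambda\le\ls$ ignores incentives. Near the end of the horizon incentives force a further loss, because an agent who exaggerates her demand cannot be told apart from one who was lucky. The next theorem, proved in Appendix~\ref{app:upper}, allows arbitrary messages and strategies. It holds even if the principal knows the distributions.

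\begin{theorem}\label{thm:upper}
For all $\alpha$ and $T$,
\[
\Lambda(\alpha,T)\le\ls-\frac{\ls-\am}{T}.
\]
If $\am\le1/2$, then also
\[
\Lambda(\alpha,T)\le\ls-\min\Big\{\frac1{16},\frac1{160\,\am T}\Big\}.
\]
\end{theorem}

Since $\ls>\am$, the rate $1/T$ in Theorem~\ref{thm:main} is optimal for every share vector. For equal shares and $T\ge n$ we have $q\ge1/4$, and the two theorems give
\[
\frac{n}{160\,T}\le 1-\Big(1-\frac1n\Big)^n-\Lambda(\alpha,T)\le\frac{2^{25}n}{T}.
\]

\section{Robustness at Equilibrium}\label{sec:eq}

In Mechanism~\ref{mech:main} an agent may profit by timing her bids according to her place in the order. Two statistical tests remove this incentive. They play the role of the bidding minimum in \cite{LFBT26} and the quotas in \cite{JS07}, and they can be added to any bidding mechanism $\mathcal M$.

\begin{mechanism}[Monitored version of $\mathcal M$]\label{mech:mon}
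Run $\mathcal M$ on effective bids $\tilde r_i[t]$. These equal the true bids until $i$ is \emph{flagged}, and are fresh $\Bern(\alpha_i)$ coins afterwards. Items that $\mathcal M$ awards to a flagged agent are discarded. Let $A_i[t]$ indicate that $i$ would win in $\mathcal M$ with an effective bid of $1$. Flag $i$ at the end of the first round $t$ in which either of
\[
Z_i[t]=\sum_{t'\le t}(\tilde r_i[t']-\alpha_i),\qquad
Z_i'[t]=\sum_{t'\le t}A_i[t'](\alpha_i-\tilde r_i[t'])
\]
exceeds $\sqrt{T\ln T}$.
\end{mechanism}

\begin{theorem}\label{thm:eq}
Let $T\ge2$, and suppose that aggressive strategies are $(\ls-\delta)$-robust in $\mathcal M$ for all distributions. In the monitored version they are $(\ls-\delta-2/T^2)$-robust. If values lie in $[0,1]$, they also form a $\big(\delta+O(\sqrt{\log T/T})\big)$-equilibrium.
\end{theorem}

With Mechanism~\ref{mech:main} as $\mathcal M$ and fixed shares, a single strategy profile therefore has factor $\ls-O(1/T)$ both against adversaries and at equilibrium. The equilibrium error cannot also be $O(1/T)$ for these strategies.

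\begin{proposition}\label{prop:eq}
Suppose all values equal $1$ and $\alpha_i(1-\alpha_i)T\ge1$. If the aggressive strategies in some bidding mechanism are $(\ls-\delta)$-robust and form an $\epsilon$-equilibrium, then
\[
\delta+\epsilon\ge\frac q4\sqrt{\frac{\alpha_i}{(1-\alpha_i)T}} .
\]
\end{proposition}

Both results are proved in Appendix~\ref{app:eq}.

\section{Robustness with a Dominant Agent}\label{sec:dominant}

Theorem~\ref{thm:main} weakens as $\am\to1$, and some weakening is unavoidable. In this regime $\ls$ is close to $1$, so the small agents must win nearly every time they bid. They must do so even when they happen to have more good rounds than usual. They can then feign such luck, at the expense of the large agent.

When $\am$ is very close to $1$, plain budgets are enough. Let agent $1$ have the largest share, and put $\varepsilon=1-\alpha_1$ and $k=(T/n)^{1/3}$.

\begin{mechanism}[Budgeted Priority Mechanism]\label{mech:bud}
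Give each agent $j\ge2$ a budget of $m_j=\lceil\alpha_jT+b_j\rceil$ bids, where $b_j=k+\alpha_jT/(\varepsilon k^2)$. Her first $m_j$ bids are \emph{valid}. In each round, allocate uniformly at random among the agents $j\ge2$ with a valid bid. If there is none, allocate to agent $1$ if she bid.
\end{mechanism}

\begin{theorem}\label{thm:minimax}
Let $T\ge n\ge2$. For every $\alpha$, aggressive strategies are $(\ls-2^{25}(n/T)^{2/3})$-robust in Mechanism~\ref{mech:main} if $\varepsilon\ge1/k$, and in Mechanism~\ref{mech:bud} if $\varepsilon<1/k$. Conversely, there are shares with
\[
\Lambda(\alpha,T)\le\ls-10^{-3}(n/T)^{2/3}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:dominant}. Both mechanisms are bidding mechanisms, so Theorem~\ref{thm:eq} applies to them.

\appendix

\section{Deferred Proofs from Section~\ref{sec:main}}\label{app:main}

For $w\in[0,\infty)^n$, let $G(w)=\E[\max_iw_i\xi_i]$, where the $\xi_i\sim\Bern(\alpha_i)$ are independent. The inequality $G(w)\ge\lambda\av w$ expresses the feasibility of the factor $\ls$ shown in \cite{LBFT26}. We need a version with a surplus term.

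\begin{lemma}\label{lem:gap}
$G(w)\ge\lambda\av w+\frac q4\big\langle|w-\av w|\big\rangle$.
\end{lemma}

\begin{proof}
For $S\subseteq[n]$ put $a=\sum_{j\in S}\alpha_j$, $A=\prod_{j\in S}(1-\alpha_j)$ and $B=\prod_{j\notin S}(1-\alpha_j)$. We claim that
\begin{equation}\label{eq:set}
1-A-\lambda a\ge\tfrac q2\,a(1-a).
\end{equation}
This is an equality if $a\in\{0,1\}$. Otherwise, $q=AB$, $1-a\le A\le e^{-a}$ and $B\ge a$ give
\[
\frac{1-A-\lambda a}{q}=a-\frac{1-(1-a)/A}{B}\ge a-\frac{1-(1-a)e^a}{a}
=\frac{(1-a)(e^a-1-a)}{a}\ge\frac{a(1-a)}2 .
\]
Apply \eqref{eq:set} to $S=\{i:w_i>\zeta\}$ and integrate over $\zeta\ge0$. The integral of $1-A$ is $G(w)$, and that of $a$ is $\av w$. The integral of $a(1-a)$ is $\frac12\sum_{i,j}\alpha_i\alpha_j|w_i-w_j|$, which is at least $\frac12\langle|w-\av w|\rangle$.
\end{proof}

The function $x$ is decreasing, with $x(d)\le\min\{1,e^{-\eta d}\}$ and $x(d-c)\le e^{\eta c}x(d)$ for $c\ge0$. The next lemma gives similar control of $y$.

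\begin{lemma}\label{lem:y}
$H$ is convex and decreasing, and $0\le H\le2/\eta$. Let $z>0$, $c\ge0$ and $\omega=1+y(z)$.
\begin{enumerate}
\item[(a)] $y(z+c)\ge(1-\eta c\omega^2)\,y(z)$.
\item[(b)] If $\eta c\omega^2\le1/4$, then $c<z$ and $y(z-c)\le(1+3\eta c\omega^2)\,y(z)$.
\item[(c)] If $\omega>6/q$ and $c\le q/2$, then $y(z+c)\ge4/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $p=\sqrt{1-e^{-\eta z}}$ we have $y=1/p-p$, $p'=\eta y/2$ and $1/p\le1+y$. Hence
\[
0<-y'=\tfrac\eta2\,y\,(1+p^{-2})\le\eta y(1+y)^2 .
\]
This gives convexity and, since $y$ is decreasing, (a).

It also shows that $(1+y)^{-2}$ has derivative at most $2\eta$. This function tends to $0$ as $z\downarrow0$, so $z\ge1/(2\eta\omega^2)$. Under the hypothesis of (b), it follows that $c<z$ and that $(1+y)^2\le2\omega^2$ on $[z-c,z]$. Thus $|(\ln y)'|\le2\eta\omega^2$ on this interval. Now (b) follows from $e^{2\zeta}\le1+3\zeta$ for $\zeta\in[0,1/4]$.

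For (c), let $z_0>z$ solve $1+y(z_0)=6/q$. By (a),
\[
y(z+c)\ge y(z_0+q/2)\ge(1-18\eta/q)(6/q-1)\ge4/q.\qedhere
\]
\end{proof}

Now consider an active round that starts in an admissible state. Write $x_i=x(d_i)$, $y_i=y(z_i)$, $\omega_i=1+y_i$ and $\nu_i=e^{-\eta\kappa\alpha_is}$. Then
\[
\partial_s\Phi=\lambda_-\av x-\lambda_+\av y+R'(s),\qquad R'(s)=2q\av\nu .
\]
This derivative is continuous and tends to $\lambda_->0$ as $s\to\infty$. So Step 1 is well defined, preserves admissibility, and does not increase $\Phi$. From now on $(u,s)$ denotes the state after Step 1. For an urgent agent we set $X_i=1$, $Y_i=0$ and $w_i=0$. Thus $w=1-X+(1-\kappa)Y$ for all agents.

\begin{lemma}\label{lem:state}
After Step 1 the following hold.
\begin{enumerate}
\item[(a)] $\alpha_i\omega_i\le4$ for all $i$.
\item[(b)] If $i$ is regular, then $z_i>h\alpha_i$ and $y_i\le Y_i\le(1+12\eta\omega_i)y_i\le\frac43y_i$.
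\item[(c)] $\av w\le4$ and $\av{Y-X}\le\frac14\av Y+R'(s)/\lambda$.
\item[(d)] $\min\{X_i,Y_i\}\le4\nu_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial_s\Phi\ge0$ and $s>0$,
\begin{equation}\label{eq:foc}
\av y\le\av x+R'(s)/\lambda\le1+2q/\lambda<2.2 ,
\end{equation}
which gives (a).

For a regular agent, $\eta h\alpha_i\omega_i^2\le4\eta\omega_i\le24\eta/q<10^{-3}$. As $Y_i$ is the average of $y$ over $[z_i-h\alpha_i,z_i]$, Lemma~\ref{lem:y}(b) gives (b).

All agents satisfy $\frac34Y_i\le y_i$ and $x_i\le X_i$. So (c) follows from \eqref{eq:foc} and $\av w\le1+\av Y$.

Part (d) is trivial for an urgent agent. For a regular agent, $X_i\le2x_i$ and $Y_i\le2y_i$, so it suffices to show $\min\{x_i,y_i\}\le2\nu_i$. This is clear if $\nu_i>3/4$. Otherwise use $d_i+z_i=2\kappa\alpha_is$. Either $d_i\ge\kappa\alpha_is$ and $x_i\le\nu_i$, or $z_i\ge\kappa\alpha_is$ and $y_i\le\nu_i/\sqrt{1-\nu_i}\le2\nu_i$.
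\end{proof}

By Lemma~\ref{lem:state}(b), the function $g_i$ of a regular agent is defined on $[0,\infty)$. It is continuous and strictly increasing, with $g_i(0)=0$. Since the weights are sorted, $P_1=G(w)\le\av w$, and so
\begin{equation}\label{eq:prices}
0\le P_{k+1}\le P_k\le\min\{w_{i_k},4\}.
\end{equation}

The next lemma is the first of the two properties in the proof sketch.

\begin{lemma}\label{lem:fair}
The charges are well defined and nonnegative. If a visited agent $i$ is charged $c^1$ when she bids and $c^0$ when she does not, then $\alpha_ic^1+(1-\alpha_i)c^0\le\alpha_i$.
\end{lemma}

\begin{proof}
For an urgent agent this is immediate. Let $i=i_k$ be regular, and drop the subscript $i$. Put
\[
m=\min\{1,10/\omega\},\qquad K=1-X+Y,\qquad \Delta=Y-y(z+m).
\]
Then $K-\Delta=1-X+y(z+m)>0$. By Lemmas~\ref{lem:state}(b) and~\ref{lem:y}(a),
\begin{equation}\label{eq:Delta}
0\le\Delta\le22\eta\omega Y .
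\end{equation}

We first show that
\begin{equation}\label{eq:g}
g(c)\ge Kc-\Delta(c-h\alpha)^+\qquad\text{for }0\le c\le m .
\end{equation}
The contribution of $L$ to $g(c)$ is at least $cL'(d-1)=(1-X)c$, because $c\le1$ and lowering the clock raises the argument of $L$. The contribution of $H$ is $H(z-h\alpha)-H(z-h\alpha+c)$. This is concave in $c$ and equals $Yc$ at $c=0$ and at $c=h\alpha$. On $[h\alpha,m]$ its slope is at least $y(z+m)$. This proves \eqref{eq:g}.

Next we show $g(m)\ge P_k$. If $\omega\le10$, then $m=1$ and $g(1)\ge K-220\eta Y\ge K-\kappa Y=w$. If $\omega>10$, then
\[
g(m)\ge m\,y(z+m)\ge\frac{10\,y(z)}{\omega}(1-10\eta\omega)\ge9(1-60\eta/q)\ge4 .
\]
In both cases \eqref{eq:prices} gives the claim. Thus the charges exist and $0\le c^0\le c^1\le m$.

Suppose for contradiction that $\bar c:=\alpha c^1+(1-\alpha)c^0>\alpha$. Then
\[
\alpha(c^1-h\alpha)^+\le\alpha m,\qquad (1-\alpha)(c^0-h\alpha)^+\le\bar c-(1-\alpha)h\alpha .
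\]
By the definition of the prices, $\alpha g(c^1)+(1-\alpha)g(c^0)=P_k-(1-\alpha)P_{k+1}=\alpha w$. So \eqref{eq:g} and $1-h\le q$ give
\[
\alpha w\ge(K-\Delta)\bar c-\Delta\alpha\big(m-(1-\alpha)h\big)>\alpha\big(K-\Delta(m+\alpha+q)\big).
\]
However, $m+\alpha+q\le(10+4+6)/\omega$, by Lemma~\ref{lem:state}(a) and regularity. By \eqref{eq:Delta}, $\Delta(m+\alpha+q)\le440\eta Y\le\kappa Y$. Thus $\alpha w>\alpha(K-\kappa Y)=\alpha w$, a contradiction.
\end{proof}

We now prove the second property, which holds for every bid vector.

\begin{lemma}\label{lem:progress}
An active round ends in an admissible state and lowers $\Phi$ by at least $\lambda$.
\end{lemma}

\begin{proof}
Note that $\psi_i$ is increasing in $u_i$. The function $\lambda_-\alpha_is+L(d_i)$ is increasing in both $u_i$ and $s$, and its $s$-derivative is $\lambda_-\alpha_ix(d_i)$.

If an urgent agent wins, then the clock does not move and no promise rises. By Lemma~\ref{lem:y}(c), the winner's $H$-term drops by at least $(4/q)(q/4)=1\ge\lambda$.

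Suppose instead that no urgent agent bids, so the clock drops by $\theta$. Set
\[
a_i=\alpha_i\big(hY_i-\theta\lambda_-X_i+2\eta X_i\big).
\]
For an urgent agent, $z_i$ rises by $\alpha_i(1-q/4-h)\ge\alpha_iq/2$. By Lemma~\ref{lem:y}(c), her $\psi_i$ changes by at most $-2\alpha_i\le a_i$.

For a regular agent, $z_i$ stays positive by Lemma~\ref{lem:state}(b). Moving the clock raises her $H$-term by exactly $h\alpha_iY_i$. It lowers her other terms by at least
\[
\theta\lambda_-\alpha_i\,x(d_i+1)\ge\theta\lambda_-\alpha_ie^{-2\eta}X_i\ge(\theta\lambda_--2\eta)\alpha_iX_i ,
\]
where we used $\theta\lambda_-\le1$. Her charge then lowers $\psi_i$ by $g_i(c_i)$. So her $\psi_i$ changes by at most $a_i-g_i(c_i)$.

The quantities $g_i(c_i)$ telescope to $P_1=G(w)$, whichever regular agent wins and also if none does. Since $R$ is concave, it drops by at least $\theta R'(s)$. Put $\gamma=q/8$, $M=\av{X+Y}$ and $D=\av{Y-X}$. Using $\theta\lambda=\lambda+\gamma$, the total decrease $\Gamma$ of the potential satisfies
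\begin{equation}\label{eq:dec}
\Gamma\ge G(w)-(\lambda+\gamma)D-(\theta\kappa+2\eta)M+\theta R'(s).
\end{equation}

We have $\av w\ge1+D-\kappa M$. Moreover $w_i-\av w=(Y_i-X_i)-D-\kappa(Y_i-\av Y)$, and $|Y_i-X_i|\ge X_i+Y_i-8\nu_i$ by Lemma~\ref{lem:state}(d). Lemma~\ref{lem:gap}, with $q/4$ weakened to $\gamma$, gives
\[
G(w)\ge\lambda+\lambda D-\kappa M+\gamma\big(M-8\av\nu-|D|-2\kappa M\big).
\]
Substitute this into \eqref{eq:dec}. Since $8\gamma\av\nu=R'(s)/2$ and $\kappa+2\gamma\kappa+\theta\kappa+2\eta\le4\kappa=\gamma/2$,
\[
\Gamma-\lambda\ge-2\gamma D^++\tfrac\gamma2M+\big(\theta-\tfrac12\big)R'(s).
\]
Lemma~\ref{lem:state}(c) gives $D^+\le M/4+R'(s)/\lambda$. Hence $\Gamma-\lambda\ge(\frac12-\frac\gamma\lambda)R'(s)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial state has $d_i=z_i=\kappa\alpha_iT$, so it is admissible. Since $L(d)\le d+(\ln2)/\eta$ for $d\ge0$, $H\le2/\eta$ and $R\le128n/\eta$, its potential is at most $\lambda T+131n/\eta$. By Lemma~\ref{lem:progress}, all later states are admissible.

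Let $(u,s)$ be the final state. If $s\le0$, then all $u_i<0$. Otherwise all $T$ rounds were active, and $\lambda_-s\le\Phi(u,s)\le131n/\eta$. Since $\lambda_+/\lambda_-\le3/2$, in either case, and for every sequence of bids,
\begin{equation}\label{eq:final}
u_i\le\tfrac32\cdot131\,\alpha_in/\eta\le2^{23}\alpha_in/q .
\end{equation}

Now let agent $i$ play the aggressive strategy. Condition on the past and on the other bids of the current round. These determine whether she is visited, and also her two possible charges. If she is visited, she wins with probability $\alpha_i$, and by Lemma~\ref{lem:fair} her expected charge is at most $\alpha_i$. If she is not visited, or the round is inactive, her charge is $0$. Summing over rounds and using \eqref{eq:final},
\[
\sum_t\E[W_i[t]]\ge\lambda\alpha_iT-\E[u_i]\ge\Big(\lambda-\frac{2^{23}n}{qT}\Big)\alpha_iT .
\]
The theorem follows from \eqref{eq:wins}.
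\end{proof}

\section{Moments of Binomial Random Variables}

\begin{lemma}\label{lem:bin}
Let $N$ be binomial with mean $\tau$ and variance $\sigma^2$. Then $\E(N-\tau)^4\le3\sigma^4+\sigma^2$. If $\sigma\ge1$, then $\E(N-\tau)^+\ge\sigma/4$.
\end{lemma}

\begin{proof}
With success probability $p$, the fourth central moment is $3\sigma^4+\sigma^2(1-6p(1-p))$. For $\sigma\ge1$ this is at most $4\sigma^4$. H\"older's inequality gives $\sigma^2\le(\E|N-\tau|)^{2/3}(4\sigma^4)^{1/3}$, so $\E|N-\tau|\ge\sigma/2$. The positive part has half this mean.
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:upper}}\label{app:upper}

Take $\mathcal F_i=\Bern(\alpha_i)$, so that $v_i^*=\alpha_i$. Fix a mechanism in which each agent $i$ has a $\lambda$-robust strategy $\pi_i$. An agent can privately draw any sequence $\xi_i\in\{0,1\}^T$ and run $\pi_i$ as if these were her values. Let $\mathbf P_i$ be the law of her true values. For any laws $\mathbf Q_j$ of the other agents' sequences, robustness gives
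\begin{equation}\label{eq:fake}
\E_{\mathbf P_i\otimes\mathbf Q_{-i}}\Big[\sum_t\xi_i[t]W_i[t]\Big]\ge\lambda\alpha_iT .
\end{equation}
The conditional law of the play, given all the sequences, does not depend on the laws from which they were drawn.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $1\le\ell\le T$ and rates $\beta_j\ge\alpha_j$, where $\beta_j=1$ is allowed only if $\ell=1$. Let $\mathbf Q_j$ have independent coordinates, with mean $\alpha_j$ in the first $T-\ell$ rounds and mean $\beta_j$ afterwards. Let $\mathbf Q=\bigotimes_j\mathbf Q_j$. We sum \eqref{eq:fake} over $i$.

The first $T-\ell$ rounds have the same law under $\mathbf Q$ and under every $\mathbf P_i\otimes\mathbf Q_{-i}$. Each of these rounds contributes at most the probability that some $\xi_i[t]=1$, which is $\ls$.

For a later round $t$, on the event $\xi_i[t]=1$, the likelihood ratio of $\mathbf P_i$ to $\mathbf Q_i$ is at most
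\[
\mu:=\max_j\ \frac{\alpha_j}{\beta_j}\Big(\frac{1-\alpha_j}{1-\beta_j}\Big)^{\ell-1},
\]
with the last factor omitted if $\ell=1$. So this round contributes at most $\mu\sum_i\E_{\mathbf Q}[W_i[t]]\le\mu$. Therefore
\[
\lambda\le\ls-\frac\ell T(\ls-\mu).
\]

The choice $\ell=1$, $\beta_j=1$ gives $\mu=\am$ and the first bound.

For the second, take $\beta_j=2\alpha_j$ and $\ell=\min\{T,\lceil1/(10\am)\rceil\}$. If $\ell=1$, then $\mu=1/2$. Otherwise $(\ell-1)\am<1/10$ and $(1-\alpha_j)/(1-2\alpha_j)\le1+\frac54\am$, so $\mu\le\frac12e^{1/8}<0.567$. As $\ls>0.632$, in both cases $\ls-\mu\ge1/16$.
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:eq}}\label{app:eq}

Write $q_i=\prod_{j\ne i}(1-\alpha_j)=q/(1-\alpha_i)$. Suppose the agents $j\ne i$ bid independently with probabilities $\alpha_j$, and $i$ bids $N$ times. Then the expected number of rounds with a bid is
\begin{equation}\label{eq:busy}
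\ls T+q_i(\E N-\alpha_iT).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $b=\sqrt{T\ln T}$, and let $\widetilde W_i$ be the total number of wins of $i$ in $\mathcal M$, including discarded items.

\emph{Robustness.} Suppose $i$ is aggressive. Whether or not she is flagged, each of her effective bids is a fresh $\Bern(\alpha_i)$ variable. Hence $\E\widetilde W_i\ge(\ls-\delta)\alpha_iT$. The processes $Z_i$ and $Z_i'$ are martingales whose increments lie in predictable intervals of length at most $1$. By the maximal Azuma--Hoeffding inequality, she is flagged with probability at most $2e^{-2b^2/T}=2/T^2$. So at most $\alpha_iT\cdot2/T^2$ of her wins are discarded in expectation. Now apply \eqref{eq:wins} to the monitored mechanism.

\emph{Equilibrium.} Let $i$ play arbitrarily while the others are aggressive. Both test statistics of $i$ are at most $b+1$ up to the time she is flagged, and afterwards their increments have mean zero. Thus $\E Z_i[T]\le b+1$ and $\E Z_i'[T]\le b+1$. By \eqref{eq:busy} and the guarantees of the other agents,
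\[
\E\widetilde W_i\le\ls T+b+1-(\ls-\delta)(1-\alpha_i)T=\ls\alpha_iT+\delta(1-\alpha_i)T+b+1 .
\]

Let $\vartheta\ge0$ be the threshold of the top $\alpha_i$-quantile of $\mathcal F_i$, so that $v_i^*=\alpha_i\vartheta+\E(V_i-\vartheta)^+$. In each round,
\[
U_i[t]\le A_i[t](V_i[t]-\vartheta)^++\vartheta A_i[t]\tilde r_i[t],
\]
and $A_i[t]$ is independent of $V_i[t]$. Moreover $\alpha_i\sum_t\E A_i[t]=\E\widetilde W_i+\E Z_i'[T]$. Therefore
\[
\sum_t\E U_i[t]\le\frac{v_i^*}{\alpha_i}\big(\E\widetilde W_i+b+1\big).
\]
Compare this with the robust guarantee and use $v_i^*\le\alpha_i$. The gain from deviating is at most $\delta+2(b+1)/T+2/T^2$ per round.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
Let $f(\xi)$ be the expected number of wins of $i$ when she submits the fixed bid sequence $\xi$ and the others are aggressive. Let $|\xi|$ be the number of bids in $\xi$. By \eqref{eq:busy} and the robustness of the others,
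\[
f(\xi)=B+q_i(|\xi|-\alpha_iT)-S(\xi),\qquad B:=\ls T-(\ls-\delta)(1-\alpha_i)T,
\]
for some $S(\xi)\ge0$. When $\xi$ is i.i.d.\ $\Bern(\alpha_i)$, her own robustness gives $\E S\le\delta T$, and her payoff is at most $B$.

Let $\sigma^2=\alpha_i(1-\alpha_i)T$. If $\delta T\ge q_i\sigma/4$, we are done. Otherwise let her draw $\xi$ conditioned on $|\xi|\ge\alpha_iT$, an event of some probability $p\le1$. By Lemma~\ref{lem:bin}, she earns at least
\[
B+(q_i\sigma/4-\delta T)/p\ge B+q_i\sigma/4-\delta T .
\]
Hence $(\delta+\epsilon)T\ge q_i\sigma/4$, which is the claim.
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:dominant}}\label{app:dominant}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{The guarantee.} Recall that $T=nk^3$ and $k\ge1$. If $\varepsilon\ge1/k$, then $q\ge1/(4k)$ by \eqref{eq:q}, and Theorem~\ref{thm:main} gives a gap of at most $2^{25}/k^2$.

Suppose $\varepsilon<1/k$. Since $q\ge\varepsilon(1-\varepsilon)$, we have $\ls\le1-\varepsilon+1/k^2$. By \eqref{eq:wins}, it suffices to show that an aggressive agent $j$ wins at least $(1-\varepsilon-3/k^2)\alpha_jT$ rounds in expectation. The total budget satisfies
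\[
m:=\sum_{j\ge2}m_j\le\varepsilon T+nk+T/k^2+n\le(\varepsilon+3/k^2)T .
\]
Agent $1$ is blocked in at most $m$ rounds, which proves the claim for her.

Let $j\ge2$, let $\tau=\alpha_jT$, and let $N\sim\mathrm{Binomial}(T,\alpha_j)$ be her number of bids. A valid bid that competes with $K$ other valid bids wins with probability $1/(1+K)\ge1-K/2$. Her bid is independent of $K$, and the sum of $K$ over all rounds is at most $m$. So her expected number of wins is at least
\[
\E\min\{N,m_j\}-\alpha_jm/2 .
\]
By the definition of $b_j$ and the AM--GM inequality, $b_j^3\ge k^3$ and $b_j^3\ge kb_j^2\ge4\tau/\varepsilon$. Using $(\zeta-b)^+\le\zeta^4/(9b^3)$ and Lemma~\ref{lem:bin},
\[
\E(N-m_j)^+\le\frac{3\tau^2+\tau}{9b_j^3}\le\tau\Big(\frac\varepsilon{12}+\frac1{9k^3}\Big).
\]
Her expected number of wins is therefore at least $\tau(1-\varepsilon-3/k^2)$.

\emph{The impossibility.} If $T<216n$, take equal shares. Theorem~\ref{thm:upper} gives a gap of at least $n/(160T)\ge(n/T)^{2/3}/960$.

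Now let $T\ge216n$, and redefine
\[
k=\Big(\frac T{n-1}\Big)^{1/3}\ge6,\qquad \varepsilon=\frac1{16k}.
\]
Take $\alpha_1=1-\varepsilon$ and $\alpha_j=\varepsilon/(n-1)$ for $j\ge2$. Each small agent has $\tau:=\alpha_jT=k^2/16$. We use the setting of Appendix~\ref{app:upper} and show that
\begin{equation}\label{eq:goal}
\lambda\le1-\varepsilon-\frac1{80k^2}.
\end{equation}
This suffices, because $\ls\ge1-\varepsilon$ and $80k^2\le128(T/n)^{2/3}$. We may assume $\lambda\ge1-2\varepsilon$, as otherwise \eqref{eq:goal} already holds.

Let $\mathbf Q_1=\mathbf P_1$. For $j\ge2$, let $N_j=\sum_t\xi_j[t]$, and let $\mathbf Q_j$ be $\mathbf P_j$ conditioned on the event $N_j\ge\tau$. Denote the probability of this event by $p$, and let $\mathbf Q=\bigotimes_j\mathbf Q_j$.

Let $F_j=\sum_t\xi_j[t](1-W_j[t])$ count the good rounds that $j$ loses. The density of $\mathbf Q_j$ with respect to $\mathbf P_j$ is at most $1/p$, so \eqref{eq:fake} gives
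\[
\E_{\mathbf Q}F_j\le\frac{(1-\lambda)\tau}{p}\le\frac{2\varepsilon\tau}{p}=\frac{k}{128p}.
\]
Under $\mathbf P_j$, the variance of $N_j$ is at least $\tau/2\ge1$. Since $\xi_1$ and $\xi_j$ are independent under $\mathbf Q$, Lemma~\ref{lem:bin} gives
\[
\E_{\mathbf Q}\sum_t\xi_1[t]\xi_j[t]=(1-\varepsilon)\Big(\tau+\frac{\E_{\mathbf P_j}(N_j-\tau)^+}{p}\Big)\ge(1-\varepsilon)\tau+\frac{k}{48p}.
\]
We have $\frac1{48}-\frac1{128}\ge\frac1{80}$ and $p\le1$. So in expectation, each small agent wins at least $(1-\varepsilon)\tau+k/80$ of the rounds that agent $1$ values. Applying \eqref{eq:fake} to agent $1$,
\[
\lambda(1-\varepsilon)T\le(1-\varepsilon)T-(n-1)\Big((1-\varepsilon)\tau+\frac k{80}\Big)=(1-\varepsilon)^2T-\frac{T}{80k^2}.
\]
Dividing by $(1-\varepsilon)T$ proves \eqref{eq:goal}.
\end{proof}

\end{document}
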